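\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\aww}{\mathrm{AWW}}
\newcommand{\Acc}{\mathbf{A}}
\newcommand{\Rej}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\match}{\mathit{match}}

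\title{Optimal Normalisation Procedures for the\\ Safety-Progress Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Manna, and Pnueli showed that an LTL formula whose language lies in one of the six classes of the safety-progress hierarchy can be rewritten into a syntactic fragment characterising that class. Sickert and Esparza found a single exponential procedure for the top class. For the other five classes the known procedures cost a tower of several exponentials. We determine the cost for all six classes, measured in the number of subformulas. It is $2^{\Theta(n)}$ for safety, guarantee, recurrence, persistence, and reactivity properties, but $2^{2^{\Theta(n)}}$ for obligation properties. The same bounds hold for weak alternating automata. In particular, every such automaton with $n$ states is equivalent to one with at most one alternation and at most $4^{n+1}$ states, which answers a question of Sickert and Esparza. As an application, we show that deciding whether an LTL formula defines a recurrence, persistence, or obligation property is PSPACE-complete. This closes a gap between PSPACE and EXPSPACE left by Kupferman and Vardi.
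\end{abstract}

\section{Introduction}

Around 1990, Manna and Pnueli organised the properties of reactive systems into the \emph{safety-progress hierarchy} \cite{MP90}. Its six classes are the safety, guarantee, obligation, recurrence, persistence, and reactivity properties. Chang, Manna, and Pnueli then associated a fragment of Linear Temporal Logic (LTL) with each class, and showed that an LTL-definable property belongs to the class exactly if some formula of the fragment defines it \cite{CMP92}. Their theorem consists of six normal forms. The lower ones matter because they give access to simpler algorithms for verification and synthesis (see e.g.\ \cite{KV01,CP03,DL26}). A formula can belong to a low class for reasons that its syntax does not show, and then one would like to detect this and rewrite the formula.

The original normalisation procedure has non-elementary complexity. Sickert and Esparza gave a direct, single exponential procedure for the top class \cite{SE20}, later refined with Rubio \cite{ERS24}. They conjectured that it is optimal, and they left open the cost of the corresponding normal form for weak alternating automata, for which they had a double exponential bound. Their procedure does not address the five lower classes. For these, the elementary route known in the literature first builds a deterministic automaton, at double exponential cost, and then applies the triple exponential translation of Boker, Lehtinen, and Sickert \cite{BLS22}; see the discussion in \cite{ERS24}. We are not aware of published lower bounds. The complexity of finding the class of a formula has also been unclear. Safety is PSPACE-complete \cite{Sis94}. For recurrence, Kupferman and Vardi proved PSPACE-hardness and membership in EXPSPACE \cite{KV05}, and to our knowledge the gap has remained open.

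In this paper we give normalisation procedures for the whole hierarchy. We measure a formula by its number of distinct subformulas, the parameter that governs its translation into automata. The procedures are:
\begin{itemize}
\item \emph{Single exponential for five classes.} The safety, guarantee, recurrence, and persistence normal forms have size $2^{O(n)}$, as does the reactivity normal form of \cite{SE20}. The obligation normal form has size $2^{2^{O(n)}}$.
\item \emph{Optimal.} We prove matching lower bounds for all six classes. So obligation, in the middle of the hierarchy, is exponentially more expensive than every class above or below it.
\item \emph{Not restricted to LTL.} All bounds also hold for weak alternating automata, which recognise every $\omega$-regular language.
\end{itemize}
The correctness proof for persistence yields a criterion that can be tested in polynomial space. Hence membership in each of the five lower classes is PSPACE-complete, and so is the question whether an LTL formula can be expressed in the alternation-free $\mu$-calculus.

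Our constructions use several earlier ideas. Reading a formula as an automaton that is deterministic from right to left is classical, see \cite{CM03}, and Preugschat and Wilke used this view to decide membership in other fragments of LTL \cite{PW13}. Formulas are built by induction over a reset cascade in \cite{BLS22}. There the cascade comes from a Krohn-Rhodes decomposition, whereas we use one that is already present in the input formula. Our treatment of persistence relies on Landweber's pumping argument \cite{Lan69}. Its closest relatives are the co-B\"uchi construction of Boker and Kupferman \cite{BK09}, which pairs a run with a subset construction and is double exponential for LTL, and the fine automata of Kupferman and Lampert \cite{KL06}, which exploit automata for both a property and its complement. Counting the infinite branches of a tree of bounded width appears in the work of K\"ahler and Wilke \cite{KW08}. Two of our lower bounds use Wagner's chains and superchains \cite{Wag79}.

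Sections~\ref{sec:prelim} and~\ref{sec:hierarchy} fix notation, and Section~\ref{sec:overview} gives an overview. Sections~\ref{sec:bars} to~\ref{sec:aww} contain the procedures, Section~\ref{sec:decide} the application, and Section~\ref{sec:lower} the lower bounds.

\section{Preliminaries}\label{sec:prelim}

A \emph{word} is an element of $\Sigma^\omega$ for a finite alphabet $\Sigma$. We write $w[i]$ for the letter at position $i\ge0$, $w_i$ for the suffix starting there, and $w_{ij}$ for the finite word $w[i]\cdots w[j-1]$.

\paragraph{Formulas.} LTL formulas are built from $\true$, $\false$, atomic propositions and their negations, using $\wedge$, $\vee$, next $\X$, strong and weak until $\mathbf U$ and $\mathbf W$, and strong and weak release $\mathbf M$ and $\mathbf R$. They have the usual semantics over $\Sigma=2^{Ap}$, where $Ap$ is the set of propositions occurring in the formula. The \emph{size} of a formula is its number of distinct subformulas, and its \emph{length} is the number of nodes of its syntax tree. We also use $\F$, $\G$, $\neg$, $\to$, and $\leftrightarrow$. Eliminating them increases the size by a constant factor.

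\paragraph{Automata.} An alternating automaton $\cA=\langle\Sigma,Q,\theta_0,\delta,\alpha\rangle$ has an initial formula $\theta_0$ and transition formulas $\delta(q,\sigma)$, all of them positive Boolean formulas over $Q$, with constants allowed. States in $\alpha$ are \emph{accepting} and the others \emph{rejecting}. The automaton is \emph{weak} if $Q$ is partitioned into \emph{blocks} $Q_1,\dots,Q_m$ such that each block consists only of accepting or only of rejecting states, and $\delta(q,\sigma)$ mentions only $Q_1\cup\dots\cup Q_j$ when $q\in Q_j$. It is \emph{very weak} if the blocks are singletons.

A \emph{run} on $w$ is a finitely branching forest labelled by states. The roots form a minimal model of $\theta_0$, and the children of a $q$-node of depth $l$ form a minimal model of $\delta(q,w[l])$. A run of a weak automaton is accepting if every infinite path eventually stays in $\alpha$. The language of a state $q$ is the language obtained for $\theta_0=q$. The \emph{dual} of a weak automaton exchanges $\wedge$ with $\vee$, $\true$ with $\false$, and $\alpha$ with $Q\setminus\alpha$. This complements the language of the automaton and of each state \cite{MS87}.

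\section{The Safety-Progress Hierarchy}\label{sec:hierarchy}

\begin{definition}[\cite{MP90}]
A language $L\subseteq\Sigma^\omega$ is a \emph{guarantee}, \emph{safety}, \emph{persistence}, or \emph{recurrence} property if there is $K\subseteq\Sigma^*$ such that $L$ consists of the words having, respectively, some, all, almost all, or infinitely many prefixes in $K$. \emph{Obligation} properties are the Boolean combinations of guarantee properties, and \emph{reactivity} properties those of persistence properties.
\end{definition}

Complementation exchanges guarantee with safety and persistence with recurrence. An $\omega$-regular language is an obligation property iff it is both a persistence and a recurrence property \cite{SW74,MP90}.

\begin{definition}[\cite{CP03,SE20}]
Let $\Sigma_0=\Pi_0$ be the propositional formulas. We obtain $\Sigma_{i+1}$ by closing $\Pi_i$ under $\wedge,\vee,\X,\mathbf U,\mathbf M$, and $\Pi_{i+1}$ by closing $\Sigma_i$ under $\wedge,\vee,\X,\mathbf W,\mathbf R$. The closure of $\Sigma_i\cup\Pi_i$ under $\wedge,\vee$ is $\Delta_i$.

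A weak automaton is in $\aww[i]$ if every path of its state graph alternates at most $i-1$ times between accepting and rejecting states. If moreover $\theta_0$ mentions only rejecting (only accepting) states, it is in $\aww[i,\Rej]$ (in $\aww[i,\Acc]$).
\end{definition}

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Class & Formulas & Automata & Cost (this paper)\\
\midrule
reactivity  & $\Delta_2$ & $\aww[2]$      & $2^{\Theta(n)}$\\
persistence & $\Sigma_2$ & $\aww[2,\Rej]$ & $2^{\Theta(n)}$\\
recurrence  & $\Pi_2$    & $\aww[2,\Acc]$ & $2^{\Theta(n)}$\\
obligation  & $\Delta_1$ & $\aww[1]$      & $2^{2^{\Theta(n)}}$\\
guarantee   & $\Sigma_1$ & $\aww[1,\Rej]$ & $2^{\Theta(n)}$\\
safety      & $\Pi_1$    & $\aww[1,\Acc]$ & $2^{\Theta(n)}$\\
\bottomrule
\end{tabular}
\caption{The hierarchy and the cost of normalisation. The upper bound for $\Delta_2$ is from \cite{SE20}.}
\label{tab:main}
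\end{table}

Table~\ref{tab:main} aligns the three hierarchies. We use the following known facts.

\begin{proposition}[{\cite[Sections 7 and 8]{SE20}}]\label{prop:known}\leavevmode
\begin{enumerate}
\item A formula of size $n$ has an equivalent very weak automaton with $O(n)$ states. For a formula in a fragment of Table~\ref{tab:main}, the automaton can be chosen in the same row.
\item The automata of each row recognise only properties of that row. Automata of $\aww[2,\Rej]$ (of $\aww[2,\Acc]$) are equivalent to deterministic co-B\"uchi (B\"uchi) automata.
\item An accepting run of an automaton of $\aww[2,\Rej]$ has finitely many rejecting nodes. In particular, accepting runs of automata of $\aww[1,\Rej]$ are finite.
\end{enumerate}
\end{proposition}

\section{Overview of the Normalisation Result}\label{sec:overview}

\begin{theorem}\label{thm:main}
Fix a row of Table~\ref{tab:main}. Let $f(n)=2^{2^n}$ for obligation and $f(n)=2^n$ otherwise.
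\begin{enumerate}
\item Every LTL formula of size $n$ that defines a property of the row has an equivalent formula of the row of size $f(O(n))$.
\item Every weak automaton with $n$ states that recognises a property of the row has an equivalent automaton of the row with $f(O(n))$ states.
\item There are LTL formulas of size $O(n)$ defining properties of the row, such that every equivalent automaton of the row has $f(\Omega(n))$ states.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:known}.1, the third part shows that the first two are optimal. Until Section~\ref{sec:lower} we fix a weak automaton $\cA$ with $n$ states and language $L$. When the input is a formula, $\cA$ is its very weak automaton. The procedures rest on three notions.

\paragraph{Actions and branches.} An \emph{action} of $\Sigma$ on a finite set $V$ assigns a map $v\mapsto\sigma\cdot v$ on $V$ to each letter. It extends to finite words by $(\sigma u)\cdot v=\sigma\cdot(u\cdot v)$. A \emph{path} on $w$ from the node $(i,v_i)$ to level $j$ is a sequence $v_i,\dots,v_j$ with
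\[ v_l=w[l]\cdot v_{l+1}\qquad(i\le l<j). \]
A \emph{branch} of $w$ is an infinite path starting at level $0$. Each node determines its predecessor, so the paths form a forest. In particular, two distinct branches differ at almost all levels, and there are at most $|V|$ branches.

\paragraph{Types.} A \emph{type} is a subset of $Q$. Letters act on types by
\[ \sigma\cdot s=\{q\in Q: s\models\delta(q,\sigma)\}. \]
The type $\tau(w)$ of a word is the set of states whose language contains $w$. Clearly $\tau(\sigma w)=\sigma\cdot\tau(w)$. So $\tau(w_0),\tau(w_1),\dots$ is a branch of $w$, which we call its \emph{true branch}. Let
\[ \cI=\{s\subseteq Q:s\models\theta_0\},\qquad \cR=\{\tau(w):w\in\Sigma^\omega\}. \]
Then $w\in L$ iff the true branch starts in $\cI$. The set $\cR$ of \emph{realisable} types is closed under the action.

\begin{example}
Consider $\G a\vee\F\neg a$, with states $g$ and $f$ for the two disjuncts. The letter $\{a\}$ acts as the identity, so $\{a\}^\omega$ has four constant branches. The true one is at $\{g\}$. The branch at $\emptyset$ is locally consistent and claims that the formula fails. It can be discarded because $\cR=\{\{g\},\{f\}\}$.
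\end{example}

\paragraph{Bars.} Given an action on $V$ and a family $Z=(Z_v)_{v\in V}$ of \emph{target} languages, a branch $v_0,v_1,\dots$ of $w$ \emph{hits} $Z$ if $w_l\in Z_{v_l}$ for some $l$. Define
\[ \BAR_v(Z)=\{w:\text{every branch of $w$ that starts in $v$ hits $Z$}\}. \]
For $P\subseteq V$, let $\mathit{out}(P)$ be the family with target $\emptyset$ for $v\in P$ and $\Sigma^\omega$ for $v\notin P$. A branch hits $\mathit{out}(P)$ iff it leaves $P$.

\medskip
Our normal forms for guarantee and persistence say that every branch claiming $w\notin L$ is eventually discarded:
\begin{equation}\label{eq:nf}
 L=\bigcap_{t\in\cR\setminus\cI}\BAR_t(Z).
\end{equation}
For guarantee properties this holds with $Z=\mathit{out}(\cR)$. For persistence properties it holds with safety properties as targets, and these are complements of bars for the action on \emph{pairs} of types. So we first need small $\Sigma_1$-formulas for bars.

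\section{Automata and Formulas for Bars}\label{sec:bars}

For automata there is a direct construction.

\begin{lemma}\label{lem:baraut}
Suppose that each $Z_v$ is recognised by a common weak automaton from an initial formula $\theta_v$. Add a block of rejecting states $b_v$, $v\in V$, with
\[ \delta(b_v,\sigma)=\delta(\theta_v,\sigma)\vee\bigwedge_{v':\,\sigma\cdot v'=v}b_{v'}, \]
where $\delta$ is extended homomorphically to formulas. Then $b_v$ recognises $\BAR_v(Z)$.
\end{lemma}
\begin{proof}
A run from $b_v$ follows every branch starting in $v$ until it uses the first disjunct. An accepting run must eventually do so, and at that point the branch hits $Z$. Conversely, use the first disjunct as soon as $w_l\in Z_{v_l}$. If every branch hits $Z$, no path of this run stays in the new block.
\end{proof}

The new block need not be very weak, so this gives no formula. For formulas we need more information about the action.

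\begin{definition}
A \emph{cascade} of dimension $k$ is an action on $\{0,1\}^k$ such that, for all $\sigma$ and $j$, bit $j$ of $\sigma\cdot v$ depends only on the first $j$ bits of $v$ and is monotone in bit $j$.
\end{definition}

If $\cA$ is very weak, then its action on types is a cascade of dimension $n$, with the bits ordered like the blocks. The componentwise action on $r$-tuples of types is then a cascade of dimension $rn$.

For the induction we allow gaps in the input. Consider a cascade over an alphabet $\Gamma$, a sequence $x\in(\Gamma\cup\{\bot\})^\omega$, and arbitrary truth values of atoms $z_v$ at each position. The atom $\sigma\in\Gamma$ holds at $i$ iff $x[i]=\sigma$, and a set of letters stands for the disjunction of its elements. A node $(i,v)$ is \emph{barred with bound} $j\ge i$ if $x_{ij}$ contains no $\bot$ and every path from $(i,v)$ to level $j$ contains a node $(l,v')$ such that $z_{v'}$ holds at $l$. It is \emph{barred} if it is barred with some bound.

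\begin{lemma}\label{lem:barltl}
For every cascade of dimension $k$ over at most $g\ge1$ letters there are formulas $B_v$, $v\in\{0,1\}^k$, built from the atoms and constants with $\wedge,\vee,\X,\mathbf U$, such that $B_v$ holds at $i$ iff $(i,v)$ is barred. Together they have $O(g\,4^k)$ subformulas.
\end{lemma}
\begin{proof}
By induction on $k$. For $k=0$ there is a single atom $z$, and we take $\Gamma\U z$.

Let $k>0$, and write vectors as $ct$ with $c\in\{0,1\}$. A monotone map on $\{0,1\}$ is the identity or a constant. So $\Gamma$ splits into the set $H$ of letters that preserve the first bit and the sets $C_0,C_1$ of letters that set it to $0$ and $1$. A \emph{reset} is a position with a letter in $C_0\cup C_1$. Let
\[ D_c=H\U C_c. \]
At most one of $D_0,D_1$ holds at a position $l$. If $D_c$ does, we write $c_l=c$. In that case every path from level $l$ that extends beyond the first reset at or after $l$ starts with the bit $c_l$.

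Let $(\sigma,c)\circ t$ be $\sigma\cdot(ct)$ without its first bit. We apply the induction hypothesis three times.
\begin{itemize}
\item For each $c$, take the cascade over $H$ in which $\sigma$ maps $t$ to $(\sigma,c)\circ t$, and substitute $z_{ct}$ for each atom $z_t$. Call the resulting formulas $J_{ct}$. Letters outside $H$ play the role of $\bot$. So $J_v$ holds at $i$ iff $(i,v)$ is barred with a bound $j$ such that $x_{ij}\in H^*$.
\item Take the cascade $\circ$ over $\Gamma\times\{0,1\}$. Substitute $\sigma\wedge\X D_c$ for the letter $(\sigma,c)$, and
\[ z'_t=\bigvee_{c\in\{0,1\}}\Bigl((D_c\wedge z_{ct})\vee\bigvee_{\sigma\in C_c}\bigl(\sigma\wedge\!\!\bigwedge_{v:\,\sigma\cdot v=ct}\!\!\X J_v\bigr)\Bigr) \]
for $z_t$. Call the resulting formulas $E_t$. They speak about the sequence $x'$ with $x'[l]=(x[l],c_{l+1})$ if $x[l]\ne\bot$ and $c_{l+1}$ is defined, and $x'[l]=\bot$ otherwise.
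\end{itemize}
We define
\[ B_{ct}=J_{ct}\vee D_{1-c}\vee(D_c\wedge E_t). \]

\noindent($\Rightarrow$) If $J_{ct}$ holds at $i$, then $(i,ct)$ is barred. If $D_{1-c}$ holds, it is barred because no path from it passes the first reset. For the third disjunct, note first that if $z'_{t'}$ holds at $l$, then $c_l$ is defined and $(l,c_lt')$ is barred: either the atom of this node holds, or all its children are barred.

Now let $D_c\wedge E_t$ hold at $i$, with bound $j$ in $x'$. Then $c_i,\dots,c_j$ are defined. Let $r$ be the first reset at or after $j$. There is no $\bot$ in $x$ at positions $i,\dots,r$. Every path from $(i,ct)$ to a level beyond $r$ has the first bits $c_i,\dots,c_j$ at levels $i,\dots,j$, so removing them gives a path on $x'$. Hence the path contains a barred node of level at most $j$. There are finitely many such nodes, and the maximum of $r+1$ and their bounds is a bound for $(i,ct)$.

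\smallskip\noindent($\Leftarrow$) Let $(i,ct)$ be barred with bound $j$. If $x_{ij}\in H^*$, then $J_{ct}$ holds. Otherwise let $r$ be the last reset with $i\le r<j$. Then $c_i,\dots,c_r$ are defined. If $c_i\ne c$, then $D_{1-c}$ holds. So assume $c_i=c$. We show that $E_t$ holds at $i$ with bound $r$.

Let $t_i,\dots,t_r$ be a path on $x'$ with $t_i=t$. Then $c_it_i,\dots,c_rt_r$ is a path on $x$. If $z_{c_lt_l}$ holds at some $l$ on it, so does $z'_{t_l}$. Otherwise every child $(r+1,v)$ of $(r,c_rt_r)$ is barred with bound $j$. The letters strictly between $r$ and $j$ are in $H$, so $J_v$ holds at $r+1$ for each child. Thus $z'_{t_r}$ holds at $r$.

\smallskip\noindent Size. The total number of subformulas satisfies $S(0,g)=O(g)$ and
\[ S(k,g)\le2S(k-1,g)+S(k-1,2g)+O(g\,2^k), \]
because each pair $(\sigma,v)$ contributes at most one conjunct $\X J_v$ to the formulas $z'_t$. This gives $S(k,g)=O(g\,4^k)$.
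\end{proof}

On a word without gaps, K\"onig's lemma shows that $(0,v)$ is barred iff every branch starting in $v$ meets a true atom. Substituting formulas for the atoms, we get:

\begin{corollary}\label{cor:bar}
Let $\Sigma=2^{Ap}$ act as a cascade of dimension $k$, and let the targets be given by formulas. Then all languages $\BAR_v(Z)$ are defined using $2^{O(k+|Ap|)}$ additional subformulas. The defining formulas are in $\Sigma_1$ if the targets are constants, and in $\Sigma_2$ if the targets are in $\Pi_1$.
\end{corollary}

\section{Normal Forms for the Lower Classes}\label{sec:nf}

It suffices to treat guarantee, persistence, and obligation. For safety and recurrence we complement the input, normalise, and complement the output.

\subsection{Guarantee Properties}

\begin{proposition}\label{prop:guarantee}
The language $\bigcap_{t\in\cR\setminus\cI}\BAR_t(\mathit{out}(\cR))$ consists of the words with a prefix $u$ such that $u\Sigma^\omega\subseteq L$. In particular, it equals $L$ iff $L$ is a guarantee property.
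\end{proposition}
\begin{proof}
We have $u\Sigma^\omega\subseteq L$ iff $u\cdot s\in\cI$ for all $s\in\cR$. A path that ends in $\cR$ lies entirely in $\cR$. So $u\Sigma^\omega\not\subseteq L$ iff some path on $u$ from level $0$ to level $|u|$ stays in $\cR$ and starts outside $\cI$. By K\"onig's lemma, this holds for all prefixes of $w$ iff some branch of $w$ stays in $\cR$ and starts outside $\cI$.
\end{proof}

The first statement needs no assumption on $L$. Applied to the complement, it shows that the least safety property containing the language of any formula of size $n$ has a $\Pi_1$-formula of size $2^{O(n)}$. That this property is LTL-definable was shown in \cite{PTB14}.

\subsection{Persistence Properties}

We need a way to tell the true branch from the others. For distinct types $s,t$, let $C$ be the first block on which they differ. We say that $s$ \emph{beats} $t$, written $s\prec t$, if $C$ is rejecting and $s\cap C\subseteq t\cap C$, or $C$ is accepting and $s\cap C\supseteq t\cap C$. This relation is asymmetric.

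\begin{lemma}\label{lem:true}
Let $\beta$ be the true branch of $w$ and let $\gamma\ne\beta$ be another branch. Then $\beta_i\prec\gamma_i$ for almost all $i$.
\end{lemma}
\begin{proof}
Let $C$ be the first block on which $\beta$ and $\gamma$ differ at some level. If they agree on $C$ at a level, they agree on $C$ at all smaller levels. So they differ on $C$ at almost all levels.

Suppose that $C$ is rejecting, and let $q\in\beta_i\cap C$. Take an accepting run from $q$ on $w_i$. By K\"onig's lemma it has finitely many nodes in $C$. The label of a node of depth $l$ belongs to $\beta_{i+l}$, and hence to $\gamma_{i+l}$ if it lies in a block before $C$. By induction from the deepest $C$-nodes upwards, using $\gamma_{j}=w[j]\cdot\gamma_{j+1}$, the labels of $C$-nodes also belong to $\gamma$ at their level. So $q\in\gamma_i$, and $\beta_i\cap C\subseteq\gamma_i\cap C$.

If $C$ is accepting, apply this argument to the dual automaton, whose branches are obtained by complementing all types.
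\end{proof}

The \emph{pair graph} has the vertex set $\cR\times\cR$ and, for every vertex $(p,t)$ and letter $\sigma$, a $\sigma$-labelled edge from $(\sigma\cdot p,\sigma\cdot t)$ to $(p,t)$.

\begin{definition}
A pair $(p,t)$ is \emph{conflicting} if $u\cdot p\in\cI$ and $u\cdot t\notin\cI$ for some $u\in\Sigma^*$. A strongly connected component $D$ of the pair graph is \emph{critical} if its pairs are conflicting and it contains an infinite path, labelled by some word $y$, whose first coordinates form the true branch of $y$.

For $t\in\cR$, let $Z_t$ be the set of words labelling an infinite path that starts in a pair of the form $(p,t)$ and stays in one critical component. For $t\notin\cR$, let $Z_t=\Sigma^\omega$.
\end{definition}

For $t\in\cR$ we have, with respect to the action on pairs of types,
\begin{equation}\label{eq:targets}
 Z_t=\bigcup_{D\text{ critical}}\ \bigcup_{p:\,(p,t)\in D}\Sigma^\omega\setminus\BAR_{(p,t)}(\mathit{out}(D)).
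\end{equation}
Intuitively, $w\in Z_t$ is evidence that $t$ is not the type of $w$. This evidence is reliable precisely for persistence properties.

\begin{theorem}\label{thm:persistence}
The following are equivalent:
\begin{enumerate}
\item $L$ is a persistence property.
\item No word $w$ belongs to $Z_{\tau(w)}$.
\item Equation~\eqref{eq:nf} holds for this family $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
($1\Rightarrow2$) Let $L$ consist of the words with almost all prefixes in $K$. Assume that $w\in Z_t$ for $t=\tau(w)$. Then $w$ labels an infinite path $\pi$ from a pair $(p,t)$ inside a critical component $D$. Choose $u$ with $u\cdot p\in\cI$ and $u\cdot t\notin\cI$.

Take an infinite path in $D$ whose first coordinates form the true branch $\beta$ of its label $y$. By Lemma~\ref{lem:true} and asymmetry, no branch of $y$ beats $\beta$ at every level. By K\"onig's lemma there is $j$ such that no path of types on $y_{0j}$ beats $\beta$ at all of the levels $0,\dots,j$. Let $\rho$ be the corresponding finite path in $D$.

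We construct cycles at $(p,t)$ with labels $x_1,x_2,\dots$. Suppose that $x_1,\dots,x_k$ are given. The word $ux_1\cdots x_kw$ has type $u\cdot t$, so it is not in $L$. Hence $w$ has a nonempty prefix $w'$ with $ux_1\cdots x_kw'\notin K$. The next cycle follows $\pi$ along $w'$, moves within $D$ to the start of $\rho$, follows $\rho$, and returns to $(p,t)$.

The word $ux_1x_2\cdots$ has infinitely many prefixes outside $K$, so it is not in $L$. On the other hand, the first coordinates of the cycles form a branch of $x_1x_2\cdots$. Since $\rho$ is traversed infinitely often, no branch beats this one at almost all levels. By Lemma~\ref{lem:true} it is the true branch. So $ux_1x_2\cdots$ has type $u\cdot p\in\cI$, a contradiction.

\smallskip\noindent($2\Rightarrow3$) If $w\notin L$, its true branch starts in $\cR\setminus\cI$ and, by (2), never hits $Z$.

Let $w\in L$ have the true branch $\beta$, and let $\gamma$ be a branch starting in $\cR\setminus\cI$. If $\gamma$ leaves $\cR$, it hits $Z$. Otherwise the pairs $(\beta_i,\gamma_i)$ form a path in the pair graph, and the prefixes of $w$ show that they are conflicting. From some level $i$ on, this path stays in one component. The component is critical, as witnessed by $y=w_i$. So $w_i\in Z_{\gamma_i}$.

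\smallskip\noindent($3\Rightarrow1$) Regard the pairs in critical components as accepting states, and the edges within components as nondeterministic transitions. This automaton recognises each $Z_t$ from a suitable initial formula. Lemma~\ref{lem:baraut} turns it into an automaton of $\aww[2,\Rej]$ for $L$, and Proposition~\ref{prop:known}.2 applies.
\end{proof}

\subsection{Obligation Properties}

The following standard observation serves for both the upper and the lower bound.

\begin{lemma}\label{lem:changes}
Let $P$ be a Boolean combination of $m$ guarantee properties. One can assign to every word $w$ a finite prefix $\lceil w\rceil$ with the following property. If $w^0,\dots,w^k$ are words that are alternately inside and outside $P$, and each $w^{i+1}$ extends $\lceil w^i\rceil$, then $k\le m$.
\end{lemma}
\begin{proof}
Choose $\lceil w\rceil$ so long that each of the $m$ properties containing $w$ contains $\lceil w\rceil\Sigma^\omega$. The set of properties containing $w^i$ then grows with $i$. It grows strictly, because it determines membership in $P$.
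\end{proof}

Let $\Res(u)=\{t\in\cR:u\cdot t\in\cI\}$. Then $uw\in L$ iff $\tau(w)\in\Res(u)$, and $\Res(u\sigma)=\{t\in\cR:\sigma\cdot t\in\Res(u)\}$. So these sets are the states of a deterministic transition system, the residual automaton of $L$ (compare \cite{Sta83}). It has at most $2^{2^n}$ states. For a state $S$, let $O_S$ be the set of words having a prefix $u$ such that $\Res(u)$ is reachable from $S$.

\begin{proposition}\label{prop:obligation}
If $L$ is an obligation property, then it is a union of languages of the form $O_S\setminus\bigcup_{S'}O_{S'}$, at most one for each $S$. Each $O_S$ is an intersection of bars with constant targets for the action on $|\cR|$-tuples of types.
\end{proposition}
\begin{proof}
The run of the residual automaton on a word ends in a strongly connected component. Suppose that the runs on $w\in L$ and $w'\notin L$ end in the same component. Let $u$ be a finite word from whose state this component is reachable. We can extend $u$ to reach the state $\Res(w_{0j})$ for a large $j$, and then append $w_j$. The resulting word is in $L$, and its run ends in the same component. Using $w'$ we obtain such an extension outside $L$. Alternating these two steps contradicts Lemma~\ref{lem:changes}.

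So the final component determines membership in $L$. The words whose run ends in the component of $S$ form the language $O_S\setminus\bigcup_{S'}O_{S'}$, where $S'$ ranges over the states that are reachable from $S$ and lie in another component.

For the second statement, let $\langle u\rangle=(u\cdot t)_{t\in\cR}$ and $M=\{\langle u\rangle:u\in\Sigma^*\}$. We have $u\cdot\langle x\rangle=\langle ux\rangle$, and $\langle u\rangle$ determines $\Res(u)$. Let $M_S$ contain those $\langle u\rangle$ for which $\Res(u)$ is not reachable from $S$. A path along all of $u$ that starts in $M_S$ and stays in $M$ exists iff $\langle ux\rangle\in M_S$ for some $x$, that is, iff $\langle u\rangle\in M_S$. By K\"onig's lemma, $O_S=\bigcap_{v\in M_S}\BAR_v(\mathit{out}(M))$.
\end{proof}

\subsection{Complexity of the Normalisation Procedures}

We can now prove the first two parts of Theorem~\ref{thm:main} for the five lower classes.

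For a formula of size $n$, the automaton $\cA$ is very weak with $O(n)$ states, and $|Ap|\le n$. We apply Corollary~\ref{cor:bar}. Proposition~\ref{prop:guarantee} gives a $\Sigma_1$-formula of size $2^{O(n)}$. Equation~\eqref{eq:targets} uses $2^{O(n)}$ complemented bars for a cascade of dimension $O(n)$, so the targets have $\Pi_1$-formulas of total size $2^{O(n)}$. Theorem~\ref{thm:persistence} then gives a $\Sigma_2$-formula of size $2^{O(n)}$. Proposition~\ref{prop:obligation} uses $2^{2^{O(n)}}$ bars for a cascade of dimension $2^{O(n)}$, and gives a $\Delta_1$-formula of size $2^{2^{O(n)}}$.

For a weak automaton with $n$ states we use Lemma~\ref{lem:baraut} instead. We obtain $2^n$ states for guarantee, at most $2^n+4^n$ for persistence, and $2^{2^{O(n)}}$ for obligation.

All constructions are effective, since $\cR$ and the critical components can be computed (Section~\ref{sec:decide}).

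\section{A Normal Form for Weak Alternating Automata}\label{sec:aww}

It remains to treat reactivity. For formulas, the normal form of \cite{SE20} has at most $2^n$ disjuncts with $O(n)$ subformulas each, as required. That construction works by induction on subformulas and does not cover blocks with several states. For automata we count branches instead.

Let $N_{=}(w)$ be the number of branches of $w$ that start in $\cI$. Let $N_{\prec}(w)$ be the number of those that are beaten by some branch at almost all levels. By Lemma~\ref{lem:true} and asymmetry, the true branch is the only branch that is not beaten in this sense. So $w\in L$ iff $N_=(w)>N_\prec(w)$, that is,
\begin{equation}\label{eq:count}
 L=\bigcup_{k=1}^{2^n}\bigl(\{w:N_=(w)\ge k\}\setminus\{w:N_\prec(w)\ge k\}\bigr).
\end{equation}

\begin{theorem}\label{thm:aww}
Every weak automaton with $n$ states is equivalent to an automaton of $\aww[2]$ with at most $4^{n+1}$ states.
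\end{theorem}
\begin{proof}
Let $\sim$ be one of the relations $=$ and $\prec$. Call a branch $\beta$ \emph{marked} if some branch $\gamma$ satisfies $\gamma_i\sim\beta_i$ for almost all $i$. Then $N_\sim$ counts the marked branches starting in $\cI$.

We define an automaton $\cA_\sim$. Its accepting states are the pairs $(t,s)$ of types with $t\sim s$. On $\sigma$, the state $(t,s)$ moves to the disjunction of the accepting states $(t',s')$ with $\sigma\cdot t'=t$ and $\sigma\cdot s'=s$. Its rejecting states are the expressions $[s,k]$ for a type $s$ and $1\le k\le2^n$. For a set $P$ of types let
\[ [P,k]=\bigvee_{\kappa}\ \bigwedge_{s\in P,\ \kappa(s)>0}[s,\kappa(s)], \]
where $\kappa$ ranges over the maps $P\to\mathbb N$ with sum $k$. On $\sigma$, the state $[s,k]$ moves to $[\{s':\sigma\cdot s'=s\},k]$. For $k=1$ we add as further disjuncts all accepting states $(t',s')$ with $\sigma\cdot s'=s$.

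The state $[s,1]$ follows a path from $s$, and must eventually move to accepting states. These follow a second path that stays in relation $\sim$ to the first, and which extends backwards to a branch. So $[s,1]$ accepts iff a marked branch starts in $s$.

More generally, $[s,k]$ accepts iff at least $k$ marked branches start in $s$. Indeed, an accepting run has finitely many rejecting nodes, so it splits $k$ into $k$ units after finitely many steps. Units are separated only by sending them to different children, so they yield distinct marked branches. Conversely, $k$ distinct marked branches are pairwise different from some level on, and the run can distribute $k$ along them.

Thus $\cA_\sim$ recognises $\{w:N_\sim(w)\ge k\}$ from the initial formula $[\cI,k]$. It has at most $2\cdot4^n$ states, and no transition leads from an accepting to a rejecting state. By~\eqref{eq:count}, the disjoint union of $\cA_=$ and the dual of $\cA_\prec$ recognises $L$ from a positive initial formula.
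\end{proof}

\section{Deciding the Class of a Formula}\label{sec:decide}

Theorem~\ref{thm:persistence} characterises persistence using only pairs of types, which have polynomially many bits.

\begin{theorem}\label{thm:pspace}
For each of the classes guarantee, safety, obligation, persistence, and recurrence, deciding whether an LTL formula defines a property of the class is PSPACE-complete. The upper bound also holds for weak automata.
\end{theorem}
\begin{proof}
Consider the words over $\Sigma\times2^Q$ whose second track is the true branch of the first. They are recognised by a weak automaton with $2n+1$ states, consisting of $\cA$, its dual, and an accepting state that checks at every position the claim made about each $q\in Q$. The construction of Miyano and Hayashi \cite{MH84} gives an equivalent nondeterministic B\"uchi automaton $\mathcal T$. Its states have $O(n)$ bits, and its transitions can be checked in polynomial space. Now consider, in this order, the following questions.
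\begin{enumerate}
\item Is $t\in\cR$? This asks whether $\mathcal T$ accepts a word whose second track starts with $t$.
\item Is a pair conflicting, and do two pairs lie in the same component? These are reachability questions in the pair graph.
\item Is the component of a conflicting pair critical? We guess an infinite path inside it, and run $\mathcal T$ on its label and first coordinates.
\item Is there a word $w\in Z_{\tau(w)}$? We guess a pair $(p,t)$ in a critical component and an infinite path from it inside that component. In parallel we run $\mathcal T$ on the label of the path and a guessed second track starting with $t$.
\end{enumerate}
Each is a reachability or B\"uchi nonemptiness problem in a graph whose vertices have polynomially many bits. Its edges can be checked in polynomial space, by enumerating letters and calling the earlier tests. By Savitch's theorem all four are in PSPACE. So persistence is in PSPACE by Theorem~\ref{thm:persistence}. Recurrence follows by complementation, and obligation is the conjunction of the two. By Proposition~\ref{prop:guarantee}, $L$ fails to be a guarantee property iff some word of $L$ has a branch in $\cR$ starting outside $\cI$, which is a question of the same kind. This recovers the bound of \cite{Sis94} for guarantee and safety.

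For hardness we use the standard reduction from LTL unsatisfiability \cite{SC85}. Let $a$ be a fresh proposition. If $\varphi$ is unsatisfiable, then $\varphi\wedge\G\F a$ belongs to every class. Otherwise it is not a persistence property, since fixing a model of $\varphi$ would make $\G\F a$ one, contrary to \cite{Lan69}. It is then not a guarantee, safety, or obligation property either. Negating the formula handles recurrence.
\end{proof}

Kupferman and Vardi showed that the property ``all paths satisfy $\varphi$'' is expressible in the alternation-free $\mu$-calculus iff $\varphi$ has a deterministic B\"uchi automaton \cite{KV05}. This holds iff $\varphi$ defines a recurrence property \cite{Lan69}.

\begin{corollary}
Deciding whether an LTL formula has an equivalent deterministic B\"uchi automaton, or is expressible in the alternation-free $\mu$-calculus, is PSPACE-complete.
\end{corollary}

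\section{Lower Bounds}\label{sec:lower}

We prove the third part of Theorem~\ref{thm:main}. By duality, four families suffice. Let $n\ge3$ and $N=2^n$. We encode numbers in $\{0,\dots,N-1\}$ by $n$ propositions. Comparing or incrementing numbers whose bits are given by formulas takes $O(n)$ further subformulas.

\subsection{Guarantee Properties}

A letter consists of a \emph{tag} with bits $t_1,\dots,t_n$, a \emph{value} with bits $v_1,\dots,v_n$, and a flag $q$. Call a word \emph{bad} if it has a first flagged position $j$, the tags increase by one modulo $N$ at each step up to $j$, and the values at those positions $i\le j$ that carry the same tag as $j$ are strictly increasing. Let
\[ \match=\bigwedge_{l=1}^n\bigl(t_l\leftrightarrow(\neg q\U(q\wedge t_l))\bigr),\qquad
   v'_l=\X\bigl(\neg\match\U(\match\wedge v_l)\bigr), \]
and let $\mathit{inc}$ say that the next tag is the current tag plus one modulo $N$. The words that are not bad are defined by
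\[ \varphi^{\mathrm g}_n=\neg\bigl((\neg q\wedge\mathit{inc}\wedge(\match\to v<v'))\U q\bigr), \]
a formula of size $O(n)$. In a bad word $j<N^2$. So the formula depends only on the first $N^2$ letters and defines a guarantee property.

\begin{proposition}
Every automaton of $\aww[1,\Rej]$ for $\varphi^{\mathrm g}_n$ has at least $N/n$ states.
\end{proposition}
\begin{proof}
Let it have $m$ states, and consider its action on types. Accepting runs are finite, so a word is accepted iff it has a prefix $u$ with $u\cdot\emptyset\models\theta_0$. By monotonicity, $u\cdot\emptyset$ grows when $u$ is extended.

For $h\colon\{0,\dots,N-1\}\to\{0,\dots,N-2\}$, let $u_h$ be the unflagged finite word with tags $0,\dots,N-1$ and values $h(0),\dots,h(N-1)$. The types $s_i=u_h^i\cdot\emptyset$ form an increasing chain, which is constant from $i=m$ on. Since $u_h^\omega$ is accepted, $s_m\models\theta_0$. A chain is described by the index at which each state enters it, if any, so there are at most $(m+1)^m$ chains.

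Let $\mathcal H$ be a set of functions with the same chain. For all $h_1,\dots,h_m\in\mathcal H$ we have $u_{h_1}\cdots u_{h_m}\cdot\emptyset=s_m$, so every extension of $u_{h_1}\cdots u_{h_m}$ is accepted. Suppose that the functions of $\mathcal H$ take $m$ different values at some tag $t$. Choose $h_1(t)<\dots<h_m(t)$, and continue with the tags $0,\dots,t$, where the last letter is flagged and has value $N-1$. Every extension of this finite word is bad, a contradiction. So $|\mathcal H|\le m^N$, and therefore
\[ (N-1)^N\le(m+1)^m\,m^N. \]
If $m<N/n$, then $2m\le N-1$, and we get $2^N\le(m+1)^m\le2^{nm}<2^N$, which is impossible.
\end{proof}

\subsection{Persistence Properties}

From now on a letter is a single number with bits $b_1,\dots,b_n$, most significant first. Let $\pos=b_1\vee\dots\vee b_n$. The formula
\[ \varphi^{\mathrm p}_n=\G\F\pos\vee\F\Bigl(\pos\wedge\X\F\pos\wedge\bigwedge_{l=1}^n\bigl(b_l\leftrightarrow\F(b_l\wedge\X\G\neg\pos)\bigr)\Bigr) \]
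says that there are infinitely many positive letters, or that the last positive letter has occurred before. Equivalently, in almost all prefixes the last positive letter has occurred before. So it defines a persistence property.

\begin{proposition}\label{prop:lowerp}
Every nondeterministic co-B\"uchi automaton for $\varphi^{\mathrm p}_n$ has at least $2^{N-1}-1$ states. Every automaton of $\aww[2,\Rej]$ for it has at least $N-1$ states.
\end{proposition}
\begin{proof}
Take a nondeterministic automaton with $m$ states, whose runs accept if they eventually stay in a set $\alpha$. For a nonempty $S\subseteq\{1,\dots,N-1\}$, let $u_S$ list the elements of $S$, each followed by $0^m$. Fix an accepting run on $u_S^\omega$, a prefix $u_S^j$ from whose end on the run stays in $\alpha$, and the state $q_S$ reached there.

Suppose that $q_S=q_{S'}$ and $a\in S'\setminus S$. The run from $q_{S'}$ on $u_{S'}$ stays in $\alpha$, and it repeats a state while reading the zeros after $a$. So the automaton accepts $u_S^jx\,0^\omega$, where $x$ is the prefix of $u_{S'}$ ending in $a$. In this word the last positive letter is new, a contradiction. Hence the states $q_S$ are distinct.

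An automaton of $\aww[2,\Rej]$ with $m$ states gives such a nondeterministic automaton with $2^m$ states. It guesses sets $U_0,U_1,\dots$ of states with $U_0\models\theta_0$ and $U_i\subseteq w[i]\cdot U_{i+1}$, and requires that almost all of them contain only accepting states. This is correct by Proposition~\ref{prop:known}.3. So $2^m\ge2^{N-1}-1$, and $m\ge N-1$.
\end{proof}

The first statement also shows that the double exponential translation from LTL to nondeterministic co-B\"uchi automata obtained from \cite{BK09} is optimal.

\subsection{Obligation Properties}

The remaining two families use the largest letter $\mu(i)$ of the suffix $w_i$. Define $a_0=e_0=\true$ and, for $1\le l\le n$,
\[ d_l=e_{l-1}\U(a_{l-1}\wedge b_l),\qquad a_l=a_{l-1}\wedge(b_l\leftrightarrow d_l),\qquad e_l=e_{l-1}\wedge(d_l\leftrightarrow\X d_l). \]
Together these formulas have size $O(n)$.

\begin{lemma}\label{lem:max}
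At position $i$, the formula $d_l$ gives bit $l$ of $\mu(i)$. The formula $a_l$ says that $w[i]$ and $\mu(i)$ agree on the first $l$ bits, and $e_l$ says the same of $\mu(i)$ and $\mu(i+1)$.
\end{lemma}
\begin{proof}
By induction on $l$. It suffices to check $d_l$. If bit $l$ of $\mu(i)$ is set, then any $j\ge i$ with $w[j]=\mu(i)$ witnesses the until, because $\mu$ is constant from $i$ to $j$. Conversely, a witness $j$ carries a letter that agrees with $\mu(i)$ on the first $l-1$ bits and has bit $l$ set. Since $w[j]\le\mu(i)$, bit $l$ of $\mu(i)$ is set too.
\end{proof}

Let $K$ be the set of finite words whose last positive letter is $1$, and in which no positive letter equals the maximum of the letters after it. Let $\mathit{one}$ say that the current letter is $1$. By Lemma~\ref{lem:max}, the language $K0^\omega$ is defined by
\[ \varphi^{\mathrm o}_n=\G\neg(\pos\wedge a_n\wedge e_n)\wedge\F(\mathit{one}\wedge\X\G\neg\pos). \]

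\begin{proposition}
The formula $\varphi^{\mathrm o}_n$ defines an obligation property. Every automaton of $\aww[1]$ for it has at least $2^{N-1}-1$ states.
\end{proposition}
\begin{proof}
Appending zeros does not affect membership in $K$. So a word with finitely many positive letters has almost all prefixes in $K$ if it lies in $K0^\omega$, and only finitely many otherwise. Now let $w$ have infinitely many positive letters, and let $c$ be the largest letter occurring infinitely often. No prefix that contains two occurrences of $c$ after the last larger letter of $w$ is in $K$. Thus $K$ shows that $K0^\omega$ is both a persistence and a recurrence property, and hence an obligation property.

Consider the ruler sequences $r_1=1$ and $r_c=r_{c-1}\,c\,r_{c-1}$. Write $r_{N-1}=c_1\cdots c_k$, where $k=2^{N-1}-1$. Between any two equal letters there is a larger one, and $c_i=1$ iff $i$ is odd. So $c_1\cdots c_i$, with zeros inserted anywhere, belongs to $K$ iff $i$ is odd.

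Each state of an automaton of $\aww[1]$ recognises a guarantee or a safety property. If there are $m$ states, the language is therefore a Boolean combination of $m$ guarantee properties, and Lemma~\ref{lem:changes} applies. Let $w^0=0^\omega$ and $w^{i+1}=u\,c_{i+1}0^\omega$, where $u$ is a prefix of $w^i$ that contains $\lceil w^i\rceil$ and all positive letters of $w^i$. The words $w^0,\dots,w^k$ are alternately outside and inside the language. So $m\ge k$.
\end{proof}

\subsection{Reactivity Properties}

By Lemma~\ref{lem:max}, the formula $\varphi^{\mathrm r}_n=\F\G d_n$ says that the largest letter occurring infinitely often is odd.

\begin{proposition}
Every automaton of $\aww[2]$ for $\varphi^{\mathrm r}_n$ has at least $N-1$ states.
\end{proposition}
\begin{proof}
Let it have $m$ states. By Proposition~\ref{prop:known}.2, its language is a Boolean combination of the languages of $m$ deterministic B\"uchi automata. Choose $k\ge1$ such that, for every finite word $u$, the words $u^k$ and $u^{2k}$ induce the same map on the states of each of these automata. Let $x_0=0^k$ and $x_c=(x_{c-1}\,c\,x_{c-1})^k$ for $0<c<N$, and put $w^c=x_{N-1}x_c^\omega$.

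The word $x_{N-1}$ ends with $x_c$, so in each automaton $x_c$ labels a cycle at the state reached after $x_{N-1}$. Since $x_{c-1}$ is a prefix of $x_c$, the set of states on this cycle grows with $c$. So each of the $m$ automata changes its verdict at most once along $w^0,\dots,w^{N-1}$. But $w^c$ satisfies $\varphi^{\mathrm r}_n$ iff $c$ is odd, so $m\ge N-1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have determined the cost of all six normal forms of Chang, Manna, and Pnueli, for LTL and for weak alternating automata. Five of them cost one exponential, and the obligation normal form costs two. Which of them exist for a given input can be decided in polynomial space.

Our bounds for formulas concern size, and in this measure the procedure of Sickert and Esparza is optimal. We have not settled the corresponding questions for length. Writing our normal forms as trees may cost a further exponential. The formulas $\varphi^{\mathrm g}_n$ and $\varphi^{\mathrm p}_n$ can be written with polynomial length, so they also give exponential lower bounds for length. The formulas $\varphi^{\mathrm o}_n$ and $\varphi^{\mathrm r}_n$ depend on shared subformulas, and we claim no lower bound in terms of the input length for those two classes.

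\end{document}
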